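\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}+\mathbf{k}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\fd}{fd}

\title{Posets of Bounded Twin-Width are Dim-Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a poset of twin-width at most $d$ which does not contain the standard example $S_k$ has dimension at most $c_d^{\,k-2}$, where $c_d=2^{O(d^2)}$. Thus classes of posets with bounded twin-width are dim-bounded, which was known for bounded clique-width. The exponential dependence on $k$ is necessary already for $d=3$. The linear extensions can be found in polynomial time from a partition sequence.

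Our first step, like the factorisation of pattern-avoiding permutations by Bonnet, Bourneuf, Geniet and Thomass\'e, reduces a structure of bounded twin-width to boundedly many substitutions. As an application, we prove the conjecture of Howard, Streib, Trotter, Walczak and Wang that posets with no two long incomparable chains, and with cover graphs excluding a fixed minor, have bounded dimension. We also show that digraphs of twin-width $d$ satisfy $\vec\chi\le\vec\omega^{\,2d+2}$, answering two questions of Aubian and Coulomb.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many combinatorial parameters have an obvious reason for being large, and a recurring task is to identify the classes in which it is the only reason. The best known instance is the theory of $\chi$-bounded classes, where a large chromatic number is always explained by a large clique. In this paper we consider the same problem for the dimension of partial orders, and solve it for all classes of bounded twin-width.

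The \emph{dimension} $\dim(P)$ of a finite poset $P$ is the least number of linear extensions whose intersection is $P$. The role of cliques is played by the \emph{standard examples}. The poset $S_k$ has elements $a_1,\dots,a_k,b_1,\dots,b_k$, and its only comparabilities are $a_i<b_j$ for $i\ne j$. It has dimension $k$ for all $k\ge2$~\cite{DM}. A poset is \emph{$S_k$-free} if it has no induced subposet isomorphic to $S_k$, and a class of posets is \emph{dim-bounded} if for each $k$ its $S_k$-free members have bounded dimension. Not every class has this property: interval orders are $S_2$-free and have unbounded dimension~\cite{BRT}.

Two main positive results are known. Joret, Micek, Pilipczuk and Walczak~\cite{JMPW} proved that classes of bounded clique-width are dim-bounded, using Colcombet's factorisation theorem. Blake, Hodor, Micek, Seweryn and Trotter~\cite{BHMST} proved the same for posets with planar cover graphs. For graphs, $\chi$-boundedness extends from bounded clique-width to the much larger classes of bounded \emph{twin-width}~\cite{tww3,PS,BT}. These include all proper minor-closed classes and all proper classes of permutations, and are preserved by first-order transductions~\cite{tww1}. To our knowledge, the corresponding extension for posets was open.

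Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge0$ and $k\ge3$. Every $S_k$-free poset of twin-width at most $d$ has dimension at most $c_d^{\,k-2}$, where
\[ c_d=4^{d^2+1}\bigl(16(d+1)^2+1\bigr). \]
\end{theorem}

The proof is elementary and uses no Ramsey-type argument, so it also gives a short proof of the clique-width theorem. It has parallels with the strategy by which Bonnet, Bourneuf, Geniet and Thomass\'e~\cite{BBGT} factor pattern-avoiding permutations into separable ones. They first turn a tree decomposition in which relations are decided with a delay into boundedly many true substitutions. They then remove the remaining irregular pairs by colouring a degenerate graph, and induct on the size of an obstruction that elements from outside a subtree would enlarge. Our proof has three analogous steps, with standard examples as the obstruction.

\subsection{Size and computation of realisers}

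Graphs of bounded twin-width are polynomially $\chi$-bounded~\cite{BT}. This does not carry over to dimension: a recursive construction of the kind used by Felsner and Trotter~\cite{FT} shows that the bound of Theorem~\ref{thm:main} has the right shape.

\begin{proposition}\label{prop:lower}
For every $k\ge3$, some $S_k$-free poset of height at most $2$ and twin-width at most $3$ has dimension at least $(3/2)^{k-3}$.
\end{proposition}

Hence, for each fixed $d\ge3$, the largest dimension of an $S_k$-free poset of twin-width at most $d$ is $2^{\Theta(k)}$. We have not determined the dependence on $d$.

\begin{question}
For fixed $k$, is the dimension of $S_k$-free posets bounded by a polynomial function of their twin-width?
\end{question}

The proof of Theorem~\ref{thm:main} is constructive. Given $P$ and a partition sequence of width $d$, we compute in polynomial time at most $c_d^{\,\dim(P)-1}$ linear extensions whose intersection is $P$ (Theorem~\ref{thm:algo}).

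\subsection{Applications to graphs}

The \emph{cover graph} of a poset has an edge $xy$ whenever $x<y$ and no element lies strictly between them. Kelly~\cite{Kelly} showed that a planar cover graph does not bound the dimension. It does when the height is also bounded~\cite{ST}, and Walczak~\cite{Wal} extended this to cover graphs excluding any fixed minor.

Call a poset \emph{$(\kk)$-free} if it has no two disjoint chains of $k$ elements with no comparability between them. This is much weaker than having bounded height. Howard, Streib, Trotter, Walczak and Wang~\cite{HSTWW} proved that $(\kk)$-free posets with planar cover graphs have bounded dimension, and conjectured that planarity can be replaced by any excluded minor. In support of this, Micek and Wiechert~\cite{MW} showed that such posets contain no large standard example. We prove that they also have bounded twin-width, which settles the conjecture.

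\begin{theorem}\label{thm:kk}
For all positive integers $k$ and $t$, the $(\kk)$-free posets whose cover graph has no $K_t$-minor have bounded dimension.
\end{theorem}

Our second application is to digraphs. The \emph{dichromatic number} $\vec\chi(D)$ is the least number of colours in a vertex colouring of $D$ with no monochromatic directed cycle. For a linear order $\prec$ on $V(D)$, the \emph{backedge graph} $D^\prec$ has an edge $uv$ for each arc $v\to u$ with $u\prec v$. The \emph{clique number} $\vec\omega(D)$ is the minimum of $\omega(D^\prec)$ over all orders $\prec$.

Aboulker, Aubian, Charbit and Lopes~\cite{AACL} conjectured that $\vec\chi$ is bounded by a function of $\vec\omega$ for tournaments of bounded twin-width. This was recently proved by Tang and Zhang~\cite{TZ} and by Aubian and Coulomb~\cite{AC}. The latter ask whether it holds for all digraphs, and whether the function can be taken polynomial for tournaments. The first step of our proof is enough to answer both questions.

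\begin{theorem}\label{thm:digraphs}
Every digraph $D$ of twin-width at most $d$ satisfies $\vec\chi(D)\le\vec\omega(D)^{2d+2}$.
\end{theorem}

Finally, we characterise the graph classes of bounded twin-width that have bounded boxicity (Corollary~\ref{cor:box}).

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

We work with the $0,1$-matrix of the relation $\le$. Bounding the dimension amounts to colouring the zeros of this matrix with no monochromatic \emph{alternating cycle}. A standard example appears as a \emph{co-matching}, that is, a square submatrix whose zeros are exactly the diagonal entries.

\paragraph*{Zero blocks.}
A partition sequence cuts the matrix recursively into rectangles, called \emph{cells}. We give the same colour to all entries of a maximal all-zero cell, or \emph{zero block}. Draw an arc $Z\to Z'$ between zero blocks when there is a one in a row of $Z$ and a column of $Z'$. It is enough to colour the blocks with no monochromatic directed cycle.

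\paragraph*{The induction.}
Let $s$ be the size of a largest co-matching, and consider the maximal cells that contain no co-matching of size $s$. Each of them can be coloured by induction, so only the cycles visiting several of these cells are left. On such a cycle, let $Q$ be the cell that was created last. Its parent $H$ does contain a co-matching of size $s$.

Suppose that the cycle enters $Q$ through a row $a$ that is all ones on the columns of $H$, and leaves through a column $b$ that is all ones on the rows of $H$. Then $(a,b)$ is a one, since otherwise it would extend the co-matching of $H$. Hence the cycle can bypass $Q$, and a shortest monochromatic cycle cannot exist.

\paragraph*{Mixed rows and columns.}
The row $a$ may instead take both values on the columns of $H$. This is harmless if the zero block containing $a$ spans all the rows of $H$, because we can then replace $a$ by a row of $H$. This freedom is the reason for colouring whole blocks. All other cases are eliminated by an auxiliary colouring of the maximal cells. Some are handled greedily, as each cell has few conflicts with earlier ones. The others involve two branches of the decomposition tree that have separated but still interact, and we deal with them by removing this delay.

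\subsection{Perspectives}

Posets with planar cover graphs have unbounded twin-width, since every poset of dimension two embeds in a product of two chains. Thus Theorem~\ref{thm:main} and the result of~\cite{BHMST} are incomparable. We do not settle whether posets with $K_t$-minor-free cover graphs are dim-bounded.

In another direction, posets of bounded height whose cover graphs come from a class of bounded expansion have bounded dimension~\cite{JMW}. It would be natural to unify this with Theorem~\ref{thm:main}, by proving dim-boundedness for the classes of bounded merge-width of Dreier and Toru\'nczyk~\cite{DT}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains the definitions and the results we quote. Section~\ref{sec:delay} removes the delay from a partition sequence, and Section~\ref{sec:cells} uses this to colour families of cells. The induction proving Theorem~\ref{thm:main} is in Section~\ref{sec:induction}, together with Proposition~\ref{prop:lower}. Section~\ref{sec:algo} describes the algorithm, and Section~\ref{sec:appli} proves the applications.

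\section{Preliminaries}\label{sec:prelim}

All structures are finite and non-empty. We write $[n]=\{1,\dots,n\}$.

\subsection{Relations and co-matchings}

A \emph{relation} on a set $V$ is a map $M\colon V\times V\to\{0,1\}$, which we view as a matrix. A pair $(a,b)$ is a \emph{zero} or a \emph{one} according to its value. A poset is identified with the relation whose ones are the pairs with $a\le b$.

For a \emph{rectangle} $K=X\times Y$ we write $\row(K)=X$ and $\col(K)=Y$. We call $K$ \emph{mixed} if it contains both a zero and a one; this is weaker than the notion used in~\cite{tww1,BBGT}. A row $a$ is \emph{mixed on $Y$} if $\{a\}\times Y$ is mixed, and \emph{full on $Y$} if $\{a\}\times Y$ contains only ones. The same terms apply to a column $b$ and a set $X$ of rows.

A \emph{co-matching} of size $s$ in $K$ is a sequence of zeros $(a_1,b_1),\dots,(a_s,b_s)\in K$ such that $M(a_i,b_j)=1$ for all $i\ne j$. We denote the largest such size by $\cm(K)$, and set $\cm(M)=\cm(V\times V)$. Note that a rectangle with $\cm(K)\ge2$ is mixed.

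\begin{lemma}\label{lem:standard}
In a poset, every co-matching of size $s\ge3$ induces a copy of $S_s$.
\end{lemma}
\begin{proof}
If $a_i\le a_j$ with $i\ne j$, then $a_i\le a_j\le b_i$, which is false. So the $a_i$ are distinct and form an antichain, and by symmetry so do the $b_i$. Suppose that $b_j\le a_i$ for some $i,j$, and take $l\notin\{i,j\}$. Then $a_l\le b_j\le a_i$, a contradiction. Thus the $2s$ elements are distinct, and their only comparabilities are $a_i<b_j$ for $i\ne j$.
\end{proof}

\subsection{Alternating cycles}

An \emph{alternating cycle} is a cyclic sequence of zeros $(a_1,b_1),\dots,(a_m,b_m)$ such that $M(a_i,b_{i+1})=1$ for all $i$, with indices modulo $m$. A set of zeros is \emph{reversible} if it contains no alternating cycle. The \emph{Ferrers dimension} $\fd(M)$ is the least number of reversible sets covering all zeros. The next lemma is classical~\cite{TM,Cogis}.

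\begin{lemma}\label{lem:reversible}
Let $S$ be a reversible set of zeros of $M$.
\begin{enumerate}
\item There are maps $\ell,r\colon V\to\mathbb N$ such that $\ell(a)<r(b)$ for every one $(a,b)$, and $r(b)<\ell(a)$ for every $(a,b)\in S$.
\item If $M$ is a poset, then some linear extension puts $b$ before $a$ for every $(a,b)\in S$.
\end{enumerate}
In particular, $\dim(P)\le\fd(P)$ for every poset $P$ with at least two elements.
\end{lemma}
\begin{proof}
For the first item, view the required inequalities as the arcs of a digraph on the unknowns $\ell(a)$ and $r(b)$. For the second, take the digraph on $V$ with an arc $x\to y$ for each $x<y$, and an arc $b\to a$ for each $(a,b)\in S$. In both cases, a directed cycle would give an alternating cycle in $S$, so a topological order does what is required. Applying the second item to each set of a cover gives linear extensions such that, whenever $a\not\le b$, one of them puts $b$ before $a$.
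\end{proof}

\subsection{Twin-width}\label{sec:tww}

Twin-width was defined in~\cite{tww1}, following work of Guillemot and Marx on permutations~\cite{GM}. It will be convenient to read its definition from the top down.

Let $n=|V|$. A \emph{partition sequence} is a sequence $\Pc_1,\dots,\Pc_n$ of partitions of $V$, where $\Pc_1=\{V\}$ and $\Pc_{t+1}$ is obtained by splitting one part $N_t\in\Pc_t$ in two. We refer to the index $t$ as the \emph{time}. The \emph{error graph} at time $t$ has vertex set $\Pc_t$, and two distinct parts $X,Y$ are adjacent in it if $X\times Y$ or $Y\times X$ is mixed. The \emph{width} of the sequence is the maximum degree of its error graphs, and the \emph{twin-width} of $M$ is the least width of a partition sequence. For a structure with several relations, two parts are adjacent if they are so for at least one relation.

The parts occurring in the sequence are the \emph{nodes} of a binary tree, ordered by inclusion, with root $V$ and the singletons as leaves. Any two nodes are nested or disjoint. We write $X\wedge Y$ for the smallest node containing both $X$ and $Y$. An internal node $N=N_t$ has a \emph{splitting time} $\tau(N)=t$, and we name its two children \emph{left} and \emph{right} arbitrarily.

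Distinct parts of $\Pc_t$ are \emph{$r$-close} at time $t$ if their distance in the error graph is at most $r$. A rectangle that contains a mixed rectangle is mixed, which gives the following.

\begin{lemma}\label{lem:close}
If $X,Y$ are $r$-close at time $t$ and $u\le t$, then the parts of $\Pc_u$ containing $X$ and $Y$ are equal or $r$-close at time $u$.
\end{lemma}

\subsection{Grids, logic and sparse graphs}

The results of this subsection are used only for Theorem~\ref{thm:kk}. An \emph{$m$-grid} in a graph with a linear order on its vertices is a pair of partitions $I_1,\dots,I_m$ and $J_1,\dots,J_m$ of the vertex set into intervals, such that there is an edge from $I_i$ to $J_j$ for all $i,j$.

\begin{theorem}[\cite{tww1,tww4}]\label{thm:grid}
For every $m$ there is $d$ such that the following holds. If $(V,E)$ is a digraph whose underlying graph has no $m$-grid for a linear order $\prec$, then the structure $(V,E,\prec)$ has twin-width at most $d$.
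\end{theorem}

\begin{theorem}[{\cite[Theorem~8.1]{tww1}}]\label{thm:FO}
For every $d$ and every first-order formula $\varphi(x,y)$ there is $d'$ such that the following holds. If $(V,E,\prec)$ has twin-width at most $d$ and $C\subseteq V$, then the relation defined by $\varphi$ in $(V,E,\prec,C)$ has twin-width at most $d'$.
\end{theorem}

We also need three standard properties of graphs excluding a minor. In the third one, $W(v)$ is the set of vertices weakly $r$-reachable from $v$ in a suitable order.

\begin{theorem}[\cite{Mader,RSS,Zhu}]\label{thm:sparse}
For all $t$ and $r$ there are integers $c=c(t)\ge1$ and $w=w(t,r)$ such that every graph $H$ with no $K_t$-minor satisfies the following.
\begin{enumerate}
\item $H$ has at most $c|V(H)|$ edges.
\item For every non-empty $S\subseteq V(H)$, there are at most $c|S|$ distinct sets $N(v)\cap S$ with $v\in V(H)$.
\item There are sets $W(v)$ of size at most $w$, for $v\in V(H)$, such that every path of length at most $r$ between $u$ and $v$ has a vertex in $W(u)\cap W(v)$.
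\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Frankl}]\label{thm:skew}
Let $A_1,\dots,A_s,B_1,\dots,B_s$ be sets of size at most $w$, with $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ for all $j<i$. Then $s\le\binom{2w}{w}$.
\end{theorem}

\section{Removing the delay}\label{sec:delay}

Throughout Sections~\ref{sec:delay} to~\ref{sec:algo}, we fix a relation $M$ on a set $V$ of size $n\ge2$, and a partition sequence of width at most $d$.

When a structure is built by substitution along a tree, the relation between two elements is decided at their least common ancestor. In a \emph{delayed substitution}~\cite{PS,BT,BBGT} it is decided one level lower, and such a structure can be expressed through boundedly many ordinary substitutions. In the tree of a partition sequence, the two sides of a node may remain in error for an arbitrarily long time. However, few of these delays are pending at any given node, and this is enough to reach a similar conclusion.

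\begin{lemma}\label{lem:node-colouring}
For $r\in\{1,2\}$, the internal nodes can be coloured with $d^r+1$ colours so that, for every $t$ and every part $Y$ that is $r$-close to $N_t$ at time $t$, the nodes $N_t$ and $N_t\wedge Y$ have different colours.
\end{lemma}
\begin{proof}
Colour $N_1,\dots,N_{n-1}$ greedily in this order. At time $t$, at most $d^r$ parts $Y$ are $r$-close to $N_t$. Each node $N_t\wedge Y$ is a proper ancestor of $N_t$, so it is already coloured, and some colour is still available.
\end{proof}

With $r=1$, this decomposes $M$ into $d+1$ substitutions, in the following sense.

\begin{lemma}\label{lem:module}
Colour the nodes by Lemma~\ref{lem:node-colouring} with $r=1$. Let $N'\subsetneq N$ be internal nodes of the same colour, and let $v$ belong to the child of $N$ that does not contain $N'$. Then neither $\{v\}\times N'$ nor $N'\times\{v\}$ is mixed.
\end{lemma}
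\begin{proof}
Let $Y$ be the part containing $v$ at time $\tau(N')$. It is disjoint from $N'$, and $N'\wedge Y=N$. As $N$ and $N'$ have the same colour, $Y$ is not adjacent to $N'$ in the error graph.
\end{proof}

For the main theorem we need $r=2$, and we record the colouring as a short label on each node.

\begin{lemma}\label{lem:labels}
There is a map $\lambda$ from the nodes to $\{0,1\}^{d^2+1}$ with the following property. If $X,Y$ are $2$-close at some time, and $X^+\supseteq X$ and $Y^+\supseteq Y$ are disjoint nodes, then $\lambda(X^+)\ne\lambda(Y^+)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:node-colouring} with $r=2$. For a node $A$ and a colour $c$, consider the smallest proper ancestor of $A$ with colour $c$. The bit of $\lambda(A)$ indexed by $c$ is $1$ if this ancestor exists and $A$ is contained in its right child, and is $0$ otherwise.

Let $X,Y$ be $2$-close at time $t$, let $N=X\wedge Y$, and let $c$ be the colour of $N$. Consider a node $N'$ with $X\subsetneq N'\subsetneq N$. It is split at a time $u<t$. The part $Y^*\in\Pc_u$ containing $Y$ is distinct from $N'$, and $N'\wedge Y^*=N$. By Lemma~\ref{lem:close}, $N'$ and $Y^*$ are $2$-close at time $u$, so $N'$ does not have colour $c$. The same holds for the nodes strictly between $Y$ and $N$.

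Since $X^+$ and $Y^+$ are disjoint, they are contained in different children of $N$. By the previous paragraph, $N$ is the smallest proper ancestor of colour $c$ for both. Thus their labels differ in the bit indexed by $c$.
\end{proof}

\section{Cells and mixity}\label{sec:cells}

In this section we colour an arbitrary family of disjoint cells, so that two cells of the same colour interact in a simple way. The corresponding step in~\cite{BBGT} is the colouring of the mixed graph.

\subsection{Definitions}

A \emph{cell of $\Pc_t$} is a rectangle $X\times Y$ with $X,Y\in\Pc_t$, possibly with $X=Y$. A \emph{cell} is a cell of some $\Pc_t$. Each cell of $\Pc_t$ is a union of at most four cells of $\Pc_{t+1}$, so any two cells are nested or disjoint. By the bound on the width, each part of $\Pc_t$ is the row set of at most $d+1$ mixed cells of $\Pc_t$, and the column set of at most $d+1$.

For a cell $Q\ne V\times V$, let $t(Q)$ be the time $t$ such that $Q$ is a cell of $\Pc_{t+1}$ but not of $\Pc_t$. The \emph{parent} $\widehat Q$ of $Q$ is the cell of $\Pc_{t(Q)}$ containing it. This is the smallest cell that strictly contains $Q$.

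A \emph{zero block} is a cell that contains only zeros, and is maximal with this property. The zero blocks partition the zeros of $M$; they are essentially the bicliques in the twin-decompositions of~\cite{tww3}, taken for the complement. Every cell that strictly contains a zero block is mixed.

Finally, a zero block $Z$ is \emph{regular} for a cell $H$ if both of the following hold.
\begin{itemize}
\item[(R)] Either $\row(Z)\supseteq\row(H)$, or no $a\in\row(Z)$ is mixed on $\col(H)$.
\item[(C)] Either $\col(Z)\supseteq\col(H)$, or no $b\in\col(Z)$ is mixed on $\row(H)$.
\end{itemize}

\subsection{Separating irregular pairs}

\begin{lemma}\label{lem:cells}
Let $\Qc$ be a family of pairwise disjoint cells, each of which has a mixed parent. Order $\Qc$ by non-decreasing $t(Q)$, breaking ties arbitrarily. Then $\Qc$ can be coloured with $c_d$ colours so that, whenever $Q$ precedes $Q'$ and has the same colour, every zero block contained in $Q$ is regular for $\widehat{Q'}$.
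\end{lemma}
\begin{proof}
For a time $u<n$ and a part $X\in\Pc_u$, let $\Ac(X,u)$ be the set of cells $Q\in\Qc$ with $t(Q)\le u$ that meet a mixed cell of $\Pc_u$ with row set $X$.

\begin{claim}\label{clm:few}
The set $\Ac(X,u)$ has size at most $4(d+1)$.
\end{claim}
\begin{proof}
There are at most $d+1$ such mixed cells, and together they consist of at most $4(d+1)$ cells of $\Pc_{u+1}$. The members of $\Qc$ with $t(Q)\le u$ are pairwise disjoint unions of cells of $\Pc_{u+1}$.
\end{proof}

\begin{claim}\label{clm:active}
Let $Z$ be a zero block contained in $Q\in\Qc$. If $t(Q)\le u$ and $\row(Z)\subsetneq X$ for some $X\in\Pc_u$, then $Q\in\Ac(X,u)$.
\end{claim}
\begin{proof}
As $\row(Z)\subsetneq X$, the block $Z$ is a cell only at times later than $u$. So it is strictly contained in a cell of $\Pc_u$ with row set $X$. That cell is mixed, and it meets $Q$.
\end{proof}

Consider $Q'\in\Qc$, and write $t'=t(Q')$ and $\widehat{Q'}=X'\times Y'$. We say that $Q'$ has a \emph{row conflict} with an earlier cell $Q\in\Qc$ if there is a part $X\in\Pc_{t'}$ such that $X\times Y'$ is mixed, and one of the following holds:
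\begin{enumerate}
\item $Q\in\Ac(X,t')$, or
\item $X\ne X'$ and $Q\in\Ac(N,\tau(N))$, where $N=X\wedge X'$.
\end{enumerate}
There are at most $d+1$ choices for $X$. By Claim~\ref{clm:few}, $Q'$ has row conflicts with at most $8(d+1)^2$ earlier cells. Column conflicts are defined by exchanging the roles of rows and columns. Colouring greedily, we obtain a colouring $\gamma$ of $\Qc$ with $16(d+1)^2+1$ colours in which conflicting cells have different colours.

With $\lambda$ given by Lemma~\ref{lem:labels}, the final colour of $Q$ is the triple
\[ \bigl(\gamma(Q),\ \lambda(\row(\widehat Q)),\ \lambda(\col(\widehat Q))\bigr), \]
which takes at most $c_d$ values.

Let $Q$ precede $Q'$ and have the same colour, and let $Z\subseteq Q$ be a zero block. We check~(R) for $\widehat{Q'}=X'\times Y'$, the proof of~(C) being symmetric. Suppose that some $a\in\row(Z)$ is mixed on $Y'$. We must show that $\row(Z)\supseteq X'$.

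Let $X\in\Pc_{t'}$ be the part containing $a$, so that $X\times Y'$ is mixed. The nodes $X$ and $\row(Z)$ both contain $a$, so they are nested. If $\row(Z)\subsetneq X$, then $Q\in\Ac(X,t')$ by Claim~\ref{clm:active}, and $Q,Q'$ are in conflict. Therefore
\[ X\subseteq\row(Z)\subseteq\row(\widehat Q). \]
If $X=X'$ we are done, so assume that $X\ne X'$.

Both $X\times Y'$ and $X'\times Y'$ are mixed, hence $X$ and $X'$ are $2$-close at time $t'$. The nodes $\row(\widehat Q)\supseteq X$ and $X'$ have the same label, so by Lemma~\ref{lem:labels} they are not disjoint. Since $\row(\widehat Q)$ is a part of $\Pc_{t(Q)}$ and $t(Q)\le t'$, it contains $X'$. It thus contains $N=X\wedge X'$, which implies that $t(Q)\le\tau(N)$.

Finally, $N$ and $\row(Z)$ are nested, as both contain $X$. If $\row(Z)\subsetneq N$, then $Q\in\Ac(N,\tau(N))$ by Claim~\ref{clm:active}, and $Q,Q'$ are again in conflict. Hence $\row(Z)\supseteq N\supseteq X'$.
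\end{proof}

\section{Reducing the size of co-matchings}\label{sec:induction}

\subsection{The induction}

The \emph{block digraph} has the zero blocks as vertices, and has an arc $Z\to Z'$ whenever $\row(Z)\times\col(Z')$ contains a one. It has no loop. A colouring of a set of zero blocks is \emph{acyclic} if no directed cycle of the block digraph is monochromatic. An alternating cycle gives a closed walk through the blocks containing its zeros. Therefore, in an acyclic colouring, the union of each colour class is reversible.

Say that a zero $(a,b)$ \emph{extends} a cell $H$ if $a$ is full on $\col(H)$ and $b$ is full on $\row(H)$. Such a zero can be added to any co-matching of $H$. With the algorithm in mind, we isolate the properties of $\cm$ that the proof needs. A \emph{grading} is a map $g$ from cells to non-negative integers such that, for all cells $H\subseteq K$,
\begin{itemize}
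\item[(G1)] $g(K)\le1$ if and only if $\cm(K)\le1$,
\item[(G2)] $g(H)\le g(K)$, and
\item[(G3)] $g(H)<g(K)$ if some zero of $K$ extends $H$.
\end{itemize}
The map $\cm$ is itself a grading. The base case of the induction is the following.

\begin{lemma}\label{lem:base}
If $\cm(K)\le1$, then the zero blocks contained in $K$ induce no directed cycle.
\end{lemma}
\begin{proof}
Suppose that $Z_1\to\dots\to Z_m\to Z_1$ is such a cycle. For each $i$ modulo $m$, choose a one $(a_i,b_{i+1})\in\row(Z_i)\times\col(Z_{i+1})$. Then $(a_i,b_i)\in Z_i$ is a zero.

Let $U_i=\{b\in\col(K):M(a_i,b)=1\}$. Two of these sets that were incomparable under inclusion would give a co-matching of size $2$ in $K$. Since $b_{i+1}\in U_i\setminus U_{i+1}$, it follows that $U_{i+1}\subsetneq U_i$ for all $i$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:induction}
Let $g$ be a grading, let $s\ge1$, and let $K$ be a cell with $g(K)\le s$. Then the zero blocks contained in $K$ have an acyclic colouring with $c_d^{\,s-1}$ colours.
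\end{theorem}
\begin{proof}
The case $s=1$ follows from (G1) and Lemma~\ref{lem:base}. By induction on $s$, we may assume that $g(K)=s\ge2$.

Let $\Qc$ be the family of maximal cells $Q\subseteq K$ with $g(Q)<s$. (Freezing the maximal simple parts in this way goes back to the proof of $\chi$-boundedness in~\cite{tww3}.) The members of $\Qc$ are pairwise disjoint. A zero block $Z$ has $g(Z)\le1$ by (G1), so each zero block in $K$ is contained in a unique member of $\Qc$.

For $Q\in\Qc$ we have $\widehat Q\subseteq K$, and $g(\widehat Q)=s$ by maximality and (G2). In particular $\cm(\widehat Q)\ge2$, so $\widehat Q$ is mixed. We can thus order and colour $\Qc$ by Lemma~\ref{lem:cells}.

\begin{claim}\label{clm:shortcut}
Let $Q\in\Qc$, and let $Z_1,Z_2\subseteq Q$ be zero blocks, possibly equal. Let $Z^-,Z^+$ be zero blocks, each contained in a member of $\Qc$ that precedes $Q$ and has the same colour as $Q$. If $Z^-\to Z_1$ and $Z_2\to Z^+$, then $Z^-\to Z^+$.
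\end{claim}
\begin{proof}
Write $\widehat Q=X\times Y$. Both $Z^-$ and $Z^+$ are regular for $\widehat Q$. Since $Z^-\to Z_1$, some row $a\in\row(Z^-)$ has a one in $Y$. By (R), either $\row(Z^-)\supseteq X$, or $a$ is full on $Y$. In the same way, by (C), either $\col(Z^+)\supseteq Y$, or some $b\in\col(Z^+)$ is full on $X$. In each of the four cases, we find a one in $\row(Z^-)\times\col(Z^+)$.
\begin{enumerate}
\item If $\row(Z^-)\supseteq X$ and $\col(Z^+)\supseteq Y$, take any one of the mixed cell $\widehat Q$.
\item If $\row(Z^-)\supseteq X$ and $b$ is full on $X$, take $(x,b)$ for any $x\in X$.
\item If $a$ is full on $Y$ and $\col(Z^+)\supseteq Y$, take $(a,y)$ for any $y\in Y$.
\item If $a$ is full on $Y$ and $b$ is full on $X$, take $(a,b)$. This pair lies in $K$. If it were a zero, it would extend $\widehat Q$, and (G3) would contradict $g(\widehat Q)=g(K)$.\qedhere
\end{enumerate}
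\end{proof}

By induction, the zero blocks contained in each $Q\in\Qc$ have an acyclic colouring with $c_d^{\,s-2}$ colours. We use the same palette for all $Q$. The final colour of a block $Z\subseteq Q$ is the pair formed by the colour of $Q$ and the colour of $Z$ inside $Q$. This uses at most $c_d^{\,s-1}$ colours.

Suppose that there is a monochromatic directed cycle, and take a shortest one. Let $Q$ be the last member of $\Qc$ that contains one of its blocks. The cycle is not entirely inside $Q$, because the colouring of $Q$ is acyclic. Take a maximal subpath $Z_1\to\dots\to Z_2$ of the cycle inside $Q$. Let $Z^-$ be the block just before it, and $Z^+$ the block just after it.

These two blocks lie in earlier members of $\Qc$ with the same colour as $Q$, so $Z^-\to Z^+$ by Claim~\ref{clm:shortcut}. If $Z^-=Z^+$, this arc is a loop. Otherwise it closes a shorter monochromatic cycle. Both are impossible.
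\end{proof}

Applying this to $g=\cm$ and $K=V\times V$ gives a statement about arbitrary relations.

\begin{corollary}\label{cor:ferrers}
If $M$ has twin-width at most $d$ and $\cm(M)\le s$ with $s\ge1$, then $\fd(M)\le c_d^{\,s-1}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the poset $P$ has at least two elements. By Lemma~\ref{lem:standard}, $\cm(P)\le k-1$. Lemma~\ref{lem:reversible} and Corollary~\ref{cor:ferrers} then give $\dim(P)\le\fd(P)\le c_d^{\,k-2}$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We define posets $P_j$, each partitioned into two sets $A$ and $B$, in which all strict comparabilities go from $A$ to $B$. The poset $P_1$ has two incomparable elements, one in each set. To obtain $P_{j+1}$, take three copies $(A_i,B_i)$ of $P_j$, indexed by $i\in\mathbb Z/3\mathbb Z$, and put every element of $A_i$ below every element of $B_{i+1}$. Its two sets are $A=\bigcup_iA_i$ and $B=\bigcup_iB_i$. We show that $P_{k-2}$ has the required properties.

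\emph{Twin-width.} Reading partition sequences backwards, we claim that the singletons of $P_j$ can be merged into the two parts $A,B$ with error degree at most $3$. In $P_{j+1}$, do this in the three copies one after the other. This never creates an error between different copies. Then merge the three parts $A_i$, and the three parts $B_i$. During these last steps, a part can be in error only with the at most three parts of the other side. Finally merge $A$ and $B$.

\emph{Standard examples.} Let $s_j=\cm(A\times B)$ in $P_j$, so that $s_1=1$. In $P_{j+1}$, consider a co-matching in $A\times B$ of size more than $3$. By symmetry, it has two rows in $A_1$. As $A_1\times B_0$ is all zeros, it has no column in $B_0$. So its rows in $A_1$ are matched to columns in $B_1$, and there are at most $s_j$ of them. As it has two columns in $B_1$ and $A_2\times B_1$ is all zeros, it has no row in $A_2$. Its rows in $A_0$ are matched to columns in $B_2$, and there is at most one of them, since $A_0\times B_2$ is all zeros.

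Thus $s_{j+1}\le\max(3,s_j+1)$, which gives $s_j\le j+1$. A copy of $S_k$ in $P_j$ yields a co-matching of size $k$ in $A\times B$, so $P_{k-2}$ is $S_k$-free.

\emph{Dimension.} Let $\delta_j\le\dim(P_j)$ be the least number of linear extensions such that every zero $(a,b)\in A\times B$ has $b$ before $a$ in one of them. We have $\delta_1=1$. No linear extension $\prec$ of $P_{j+1}$ reverses a zero $(a_i,b_i)\in A_i\times B_i$ for all three values of $i$, as this would give
\[ a_0\prec b_1\prec a_1\prec b_2\prec a_2\prec b_0\prec a_0. \]
Hence $2\delta_{j+1}\ge3\delta_j$, and $\dim(P_{k-2})\ge(3/2)^{k-3}$.
\end{proof}

\section{Algorithmic implementation}\label{sec:algo}

The only step of the proof that is not obviously efficient is the computation of $\cm$ on each cell. We avoid it by using the smallest grading.

\begin{theorem}\label{thm:algo}
Given a poset $P$ with at least two elements and a partition sequence of width $d$, one can compute in polynomial time a co-matching of some size $s\le\dim(P)$, together with at most $c_d^{\,s-1}$ linear extensions whose intersection is $P$. The degree of the polynomial does not depend on $d$.
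\end{theorem}
\begin{proof}
There are $O(n^2)$ cells, and we process them by increasing size. Let $g(K)$ be the maximum of the following values:
\begin{itemize}
\item $\min(2,\cm(K))$,
\item $g(H)$, for each cell $H\subsetneq K$, and
\item $g(H)+1$, for each cell $H\subsetneq K$ that is extended by a zero of $K$.
\end{itemize}
These are computed by brute force in polynomial time. Each of the three rules also produces a co-matching of the corresponding size in $K$, so $g(K)\le\cm(K)$, and (G1) follows. Properties (G2) and (G3) hold by definition, since a cell is never extended by one of its own zeros.

Let $s=g(V\times V)$, which is at least $1$. A linear extension cannot reverse two zeros of a co-matching, so $s\le\dim(P)$. We now follow the proof of Theorem~\ref{thm:induction}. Each cell is the argument of at most one recursive call, and the colourings of Lemmas~\ref{lem:node-colouring} and~\ref{lem:cells} are greedy. At most $n^2$ colour classes are non-empty, and each gives a linear extension by topological sorting, as in Lemma~\ref{lem:reversible}.
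\end{proof}

\section{Applications}\label{sec:appli}

\subsection{Posets without two long incomparable chains}

We prove Theorem~\ref{thm:kk} in three steps. First, all long comparabilities of a $(\kk)$-free poset pass through a single chain. Second, ordering one path of a minor-free graph keeps its twin-width bounded. Together, these bound the twin-width of the poset. Third, we bound its co-matchings.

Let $P$ be a $(\kk)$-free poset. We orient each edge of its cover graph upwards, so that $x\le y$ if and only if there is a directed path from $x$ to $y$. Such a path is \emph{short} if it has at most $4k$ vertices; a single vertex is a short path. Fix a chain $C=\{z_1<z_2<\dots\}$ of maximum size, and note that it is a path of the cover graph.

\begin{lemma}\label{lem:chain}
We have $x\le y$ if and only if there is a short path from $x$ to $y$, or there are indices $i\le j$ with short paths from $x$ to $z_i$ and from $z_j$ to $y$.
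\end{lemma}
\begin{proof}
Let the \emph{height} of an element be the largest size of a chain ending at it. Heights increase strictly along chains, $z_i$ has height $i$, and no height exceeds $|C|$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $D,D'$ are chains of $k$ elements, and all heights in $D$ are smaller than all heights in $D'$, then $\min D\le\max D'$.
\end{itemize}
Indeed, some element of $D$ is comparable to some element of $D'$, and the heights decide which of the two is smaller.

The `if' direction is clear. Conversely, suppose that there is a directed path from $x$ to $y$ with more than $4k$ vertices. Let $D$ and $D'$ be its first and its last $k$ vertices, and let $p$ be the height of $\max D$. All heights in $D'$ exceed $p+2k$. Applying $(*)$ to $D$ and $\{z_{p+1},\dots,z_{p+k}\}$, and then to $\{z_{p+k+1},\dots,z_{p+2k}\}$ and $D'$, we get $x\le z_{p+k}<z_{p+k+1}\le y$. So the least $i$ with $x\le z_i$ and the greatest $j$ with $z_j\le y$ exist, and $i\le j$.

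Suppose that a directed path from $x$ to $z_i$ has more than $2k$ vertices. Its first $k$ vertices then have height at most $i-k-1$. Applying $(*)$ to them and to $\{z_{i-k},\dots,z_{i-1}\}$ gives $x\le z_{i-1}$, contradicting the choice of $i$. Similarly, suppose that a directed path from $z_j$ to $y$ has more than $2k$ vertices. Its last $k$ vertices have height at least $j+k+1$. Applying $(*)$ to $\{z_{j+1},\dots,z_{j+k}\}$ and to them gives $z_{j+1}\le y$, contradicting the choice of $j$.
\end{proof}

The next lemma repeatedly merges adjacent or twin vertices of small degree. This idea is due to Norine, Seymour, Thomas and Wollan~\cite{NSTW}, and was applied to twin-width in~\cite{tww6}. We need a version that respects a prescribed path.

\begin{lemma}\label{lem:path-order}
For every $t$ there is $m$ such that the following holds. For every graph $G$ with no $K_t$-minor and every path $C$ of $G$, there is a linear order on $V(G)$ with no $m$-grid, in which the vertices of $C$ appear in their order along $C$.
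\end{lemma}
\begin{proof}
Let $c$ be given by Theorem~\ref{thm:sparse}, and let $\Delta=16c^2$. Call a vertex \emph{low} if its degree is at most $\Delta$.

\begin{claim}\label{clm:pair}
Let $H$ be a graph with no $K_t$-minor and with $q>4c$ vertices, and let $R$ be a path of $H$. Then $H$ has two low vertices that are
\begin{itemize}
\item[(a)] consecutive on $R$, or
\item[(b)] outside $R$ and adjacent, or
\item[(c)] outside $R$ and with the same neighbourhood.
\end{itemize}
\end{claim}
\begin{proof}
Assume that there is no such pair. Let $B$ be the set of vertices that are not low, so that $|B|\le2cq/\Delta$, and let $S=B\cup V(R)$. As (a) fails, $|S|\le2|B|+1$. As (b) and (c) fail, the vertices outside $S$ have pairwise distinct neighbourhoods, all contained in $S$. Hence there are at most $c|S|$ of them. It follows that
\[ q\le(c+1)|S|\le2c\,(4cq/\Delta+1)=q/2+2c, \]
contradicting $q>4c$.
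\end{proof}

Start from the partition of $V(G)$ into singletons. At each step, consider the quotient graph, in which two parts are adjacent if some edge of $G$ joins them. While it has more than $4c$ vertices, merge a pair given by Claim~\ref{clm:pair}, where $R$ is the image of $C$. Such a merge contracts an edge or deletes a twin. So the quotient remains a minor of $G$, and the image of $C$ remains a path. Once at most $4c$ parts are left, contract the remaining edges of this path, and then merge the parts arbitrarily.

Each part has degree at most $2\Delta$ in the quotient when it is created by a merge. We keep a linear order on each part, and concatenate the two orders at each merge, following the direction of $C$ when we contract one of its edges. In the final order, every part that has appeared is an interval, and $C$ is ordered as required.

Consider an $m$-grid $I_1,\dots,I_m$, $J_1,\dots,J_m$ in this order, with $m\ge2$. Take the first merge whose resulting part $X$ contains two of the intervals $I_i$, or two of the intervals $J_j$. By symmetry, assume that $X$ contains some $I_i$. Before this merge, each part contained at most one interval $J_j$, and so met at most three of them. Thus $X$ meets at most six, and every other part meets at most three.

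Each $J_j$ contains a neighbour of a vertex of $I_i$, so it meets $X$ or one of the at most $2\Delta$ parts adjacent to $X$. Therefore $m\le6+6\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kk}]
Let $P$ be a $(\kk)$-free poset whose cover graph $G$ has no $K_t$-minor. Let $E$ be the set of oriented edges of $G$, and let $C$ be a maximum chain as above. Lemma~\ref{lem:path-order} and Theorem~\ref{thm:grid} give a linear order $\prec$, agreeing with $<$ on $C$, such that the twin-width of $(V(G),E,\prec)$ is bounded in terms of $t$. By Lemma~\ref{lem:chain}, the order of $P$ is defined in $(V(G),E,\prec,C)$ by a first-order formula that depends only on $k$. By Theorem~\ref{thm:FO}, the twin-width of $P$ is bounded in terms of $k$ and $t$.

By Theorem~\ref{thm:main}, it remains to bound the size of standard examples in $P$. This is known from~\cite{MW}, and we include a short argument. Let $(a_1,b_1),\dots,(a_s,b_s)$ be a co-matching. Let $\beta_i$ be the greatest $l$ with $z_l\le b_i$, or $0$ if there is none, and renumber the pairs so that $\beta_1\le\dots\le\beta_s$.

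Let $j<i$, so that $a_i\le b_j$. If $a_i\le z_l\le b_j$ for some $l$, then $l\le\beta_j\le\beta_i$ and $a_i\le b_i$, which is false. By Lemma~\ref{lem:chain}, there is therefore a short path from $a_i$ to $b_j$. Take the sets $W(v)$ of Theorem~\ref{thm:sparse} with $r=4k$, and define
\[ A_i=\{x\in W(a_i):a_i\le x\},\qquad B_i=\{x\in W(b_i):x\le b_i\}. \]
The short paths show that $A_i\cap B_j\ne\emptyset$ for $j<i$. On the other hand $A_i\cap B_i=\emptyset$, because $a_i\not\le b_i$. By Theorem~\ref{thm:skew}, $s\le\binom{2w}{w}$, where $w$ depends only on $k$ and $t$.
\end{proof}

\subsection{Colouring digraphs}

Aboulker et al.~\cite{ACD} showed that if the arcs of a digraph can be covered by $p$ partial orders contained in it, then $\vec\chi\le\vec\omega^{\,p}$. We prove that bounded twin-width provides such a cover. Digraphs have no loops, but may have opposite arcs.

\begin{lemma}\label{lem:orders}
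The arcs of a digraph of twin-width at most $d$ can be partitioned into at most $2d+2$ strict partial orders.
\end{lemma}
\begin{proof}
Colour the nodes by Lemma~\ref{lem:node-colouring} with $r=1$. The \emph{type} of an arc $u\to v$ records the colour of the node $\{u\}\wedge\{v\}$, and whether $u$ lies in its left or in its right child. There are at most $2d+2$ types, and we show that each is transitive.

Let $u\to v$ and $v\to w$ have the same type, and set $N=\{u\}\wedge\{v\}$ and $N'=\{v\}\wedge\{w\}$. These nodes are nested, since both contain $v$. They are distinct, since $v$ lies in the left child of one and in the right child of the other.

If $N'\subsetneq N$, then $\{u\}\times N'$ is not mixed by Lemma~\ref{lem:module}, so $u\to w$ is an arc. Moreover $\{u\}\wedge\{w\}=N$, so this arc has the type of $u\to v$. If $N\subsetneq N'$, then $N\times\{w\}$ is not mixed, and in the same way $u\to w$ is an arc with the type of $v\to w$.
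\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraphs}]
We recall the argument of~\cite{ACD}. Choose an order $\prec$ with $\omega(D^\prec)=\vec\omega(D)$. In each partial order given by Lemma~\ref{lem:orders}, keep only the arcs that go backwards for $\prec$. What remains is again a partial order, and its chains are cliques of $D^\prec$.

For each of these orders, assign to each vertex the largest size of a chain ending at it. This number is in $[\vec\omega(D)]$. The resulting tuples form a proper colouring of $D^\prec$ with at most $\vec\omega(D)^{2d+2}$ colours. Every directed cycle of $D$ has a backward arc, so none is monochromatic.
\end{proof}

\subsection{Boxicity}

The \emph{boxicity} $\operatorname{box}(G)$ of a graph $G$ is the least number of interval graphs on $V(G)$ whose intersection is $G$. It is closely tied to poset dimension~\cite{ABC}. Let $M_G$ be the relation whose ones are the pairs of equal or adjacent vertices. It has the same twin-width as $G$.

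\begin{corollary}\label{cor:box}
Let $G$ be a non-complete graph of twin-width at most $d$, and let $s=\cm(M_G)$. Then
\[ s/2\le\operatorname{box}(G)\le c_d^{\,s-1}. \]
In particular, a class of bounded twin-width has bounded boxicity if and only if its co-matchings have bounded size.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:ferrers}, the zeros of $M_G$ are covered by at most $c_d^{\,s-1}$ reversible sets. For each such set $S$, take the maps $\ell,r$ of Lemma~\ref{lem:reversible}. Since $M_G(v,v)=1$, each vertex $v$ receives an interval $[\ell(v),r(v)]$. Adjacent vertices receive intersecting intervals, while the pairs of $S$ receive disjoint ones. This proves the upper bound.

For the lower bound, consider an interval supergraph of $G$ and a co-matching $(a_i,b_i)_{i\in[s]}$. Suppose that $a_i$ is entirely to the left of $b_i$, and $a_j$ entirely to the left of $b_j$, for some $i\ne j$. Then
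\[ r(a_i)<\ell(b_i)\le r(a_j)<\ell(b_j)\le r(a_i), \]
which is absurd. The same applies with left and right exchanged. So each interval supergraph separates at most two of the $s$ pairs.
\end{proof}

\end{document}
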